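\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\lt}{\mathrel{\triangleleft}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{MITL and Generalized Timed Automata:\\
Short Proofs of the Translation and Liveness Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akshay, Gastin, Govind and Srivathsan based a model-checking procedure for
Metric Interval Temporal Logic (MITL) on two theorems about generalized timed
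automata (GTA). One translates every formula into a safe transducer. The other
extracts an infinite run from a suitable cycle of the zone graph. We give short,
self-contained proofs of both.

For the translation, we replace the events that may witness a modality by a
sparse sample, and predict the next few sampled events with a queue of future
clocks. The central automaton has two states and three transition rules. An Until
with an interval from $b>0$ to $c<\infty$ then takes $4$ states and $2k+2$ clocks,
where $k=\lceil c/(c-b)\rceil$. The original construction takes up to $6k$ states
with the same number of clocks.

For liveness, we show that the set of valuations from which a cycle can be
iterated $\ell$ times eventually stops depending on $\ell$. The argument uses
neither regions nor a bisimulation.
\end{abstract}

\section{Introduction}

Metric Interval Temporal Logic (MITL) attaches non-singular timing intervals to
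the modalities of linear temporal logic. Alur, Feder and Henzinger~\cite{AFH96}
showed how to compile its formulae into timed automata, and later constructions
have made this compilation smaller or more modular
\cite{MNP06,MightyL,FMNP19,MightyPPL}. The hard case is $p\U_I q$ for an interval
such as $I=[2,3]$, which is bounded and does not contain $0$. Arbitrarily many
$q$-events may occur in the next three time units, and the automaton has only
finitely many clocks with which to follow them.

Akshay, Gastin, Govind and Srivathsan~\cite{AGGS24} approach this problem, in the
pointwise semantics, through \emph{generalized timed automata}
(GTA)~\cite{AGGJS23}. These automata have \emph{future clocks}, which guess the
time left until an event. The approach has two main theorems. The
\emph{translation theorem} gives, for each formula, a safe transducer that outputs
the truth value of the formula at every position. Its proof builds an automaton
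that opens pairs of predictions at selected positions and treats separately the
ways in which these predictions can coincide. The \emph{liveness theorem} says that
suitable cycles in the zone graph of a safe GTA can be executed forever. Its proof
uses two equivalences on valuations, one of finite index and the other a
bisimulation, and modifies a run in order to pass from the first to the second.

An example shows the idea behind our translation. Suppose that $q$ holds at times
$5$, $5.2$, $5.7$ and $6$. A closed window of length $1$ that contains $5.2$ or
$5.7$ also contains $5$ or $6$. So the two middle events can be ignored when
evaluating $\F_{[2,3]}q$, from any position. Discarding events in this way leaves
a sample with boundedly many events per time unit. It is then enough to know the
delays to the next few events of the sample, and a queue of future clocks provides
exactly this information. Our contributions are the following.

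\begin{itemize}
\item We prove the translation theorem by sampling (Theorem~\ref{thm:trans}).
Predictions are made at sampled events only, and always by the same program, so
there are no coincidences to analyse. The number of states for Until becomes
constant. If clock renamings are disallowed, it drops from $O(k^2)$ to $O(k)$.

\item We prove the liveness theorem by a fixed-point argument
(Theorem~\ref{thm:live}). The valuations from which a cycle can be iterated $\ell$
times are described by integer difference constraints. Shortening idle periods
shows that these constraints cannot keep tightening as $\ell$ grows.
\end{itemize}

\paragraph{Related work.}
That a non-singular interval needs only boundedly many witnesses at a time goes
back to~\cite{AFH96}. Composing one transducer per modality is the method
of~\cite{MNP06,FMNP19,AGGS24}. Splitting an Until into an unbounded Until and a
bounded Eventually is familiar from the work on signals~\cite{MNP06,FMNP19}. A
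queue of length one is the event-predicting clock of~\cite{AFH99}, and cyclic
renaming of future clocks is already used in~\cite{AGGS24}.

Three more recent works treat the pointwise semantics. \textsc{Tempora}
\cite{Tempora} keeps the pairs of predictions of~\cite{AGGS24} for two-sided
intervals. It introduces a two-state automaton for Until that relies on future
clocks and non-Zenoness, an idea that we also use for the untimed Until.
\textsc{MightyPPL}~\cite{MightyPPL} targets ordinary timed automata. It expresses a
two-sided Until through Pnueli modalities that count the witnesses followed by a
long gap, which is the closest precedent we know for our samples. Bouyer,
Srivathsan and Vishwanath~\cite{BSV26} decide satisfiability without a translation
to automata, by generating timed obligations and bounding their number with rules
for merging and removing them. Our construction has no obligations to merge: it
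checks two local conditions on the sample and reads its output off the queue.

Our liveness proof follows a pattern from termination analysis. Bozga, Iosif and
Kone\v{c}n\'y~\cite{BIK14} show that an octagonal relation over the integers is
either well founded or has a stabilizing sequence of pre-images. Deshpande et
al.~\cite{DHSTW14} use difference constraints to compute the valuations from which
a cycle of an ordinary timed automaton can be iterated forever. We do not use
these results, and prove stabilization for safe GTA directly. The induction that
produces arbitrarily long finite runs from a simulation is the one
in~\cite{AGGS24}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:live} proves the
liveness theorem and Section~\ref{sec:trans} the translation theorem. These two
sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

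The definitions are those of~\cite{AGGJS23,AGGS24}. A finite set $X$ of clocks is
split into \emph{future clocks} $X_F$ and \emph{history clocks} $X_H$. A
\emph{valuation} $v$ sends future clocks to $[-\infty,0]$, history clocks to
$[0,+\infty]$, and the special clock $0$ to $0$. An \emph{atomic constraint} has
the form $x-y\lt c$, where $x,y\in X\cup\{0\}$, ${\lt}\in\{<,\le\}$ and
$c\in\mathbb Z\cup\{-\infty,+\infty\}$. It holds in $v$ if $v(x)-v(y)\lt c$. Here
$\alpha-\beta=+\infty$ if $\alpha=+\infty$ or $\beta=-\infty$, and
$\alpha-\beta=-\infty$ in the remaining cases with an infinite argument. In
particular, $\alpha-\beta$ is non-decreasing in $\alpha$. A \emph{guard} is a
finite conjunction of atomic constraints.

\paragraph{GTA syntax and semantics.}
A GTA has finitely many states, some of them accepting, and some of them initial
with an initial guard. Each transition carries a letter and a \emph{program}, which
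is a sequence of instantaneous steps of three kinds.
\begin{itemize}
\item A guard tests the current valuation.
\item A change $[R]$ \emph{resets} the history clocks in $R$ to $0$ and
\emph{releases} the future clocks in $R$, giving them arbitrary values in
$[-\infty,0]$.
\item A \emph{renaming} permutes the future clocks and the history clocks, each
among themselves.
\end{itemize}
Renamings can be removed by storing the accumulated permutation in the state. A
\emph{delay} $\delta\ge0$ adds $\delta$ to all clocks of $X$, and is allowed if no
future clock becomes positive. A run alternates delays and transitions. An infinite
run from an initial configuration is \emph{accepting} if it visits accepting states
infinitely often.

\begin{definition}[Safe GTA]
Let $X_D$ be the set of clocks that occur in an atomic guard $x-y\lt c$ with both
$x$ and $y$ in $X_F$. A GTA is \emph{safe} if its programs check that a clock of
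$X_D$ equals $0$ or $-\infty$ before releasing it, its renamings preserve $X_D$,
and its initial guards set each history clock to $0$ or $+\infty$.
\end{definition}

\paragraph{Zones and simulations.}
A \emph{zone} is the set of valuations satisfying a guard. The nodes of the
\emph{zone graph} are pairs $(q,Z)$ of a state and a non-empty zone. In an edge
$(q,Z)\xrightarrow{t}(q',Z')$, the zone $Z'$ consists of the valuations obtained
from $Z$ by the transition $t$ followed by a delay.

\begin{definition}[Simulation]\label{def:sim}
A \emph{simulation} is a preorder $\preceq$ on configurations, relating only
configurations with the same state, such that whenever $(q,v)\preceq(q,v')$:
\begin{enumerate}
\item each delay from $(q,v)$ is matched by some delay from $(q,v')$, and each
transition by the same transition, so that the results are again related;
\item every future clock that equals $-\infty$ in $v$ equals $-\infty$ in $v'$.
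\end{enumerate}
We write $(q,Z)\preceq(q,Z')$ if each $v\in Z$ has some $v'\in Z'$ with
$(q,v)\preceq(q,v')$.
\end{definition}

\section{Liveness for GTA}\label{sec:live}

Fix a safe GTA. As in~\cite{AGGS24}, we assume in this section that it has no
renamings. Fix also a non-empty sequence $\sigma$ of transitions leading from a
state $q$ to itself, and let $M\in\mathbb N$ bound the absolute values of the
finite constants in $\sigma$. Write $v\Rightarrow v'$ if $\sigma$ can be executed
from $(q,v)$ to $(q,v')$, with arbitrary delays before, between and after its
transitions. Let $U$ be the set of future clocks that $\sigma$ does not release,
and put
\[
W_0=\{v\mid v(x)=-\infty\text{ for all }x\in U\},\qquad
W_{\ell+1}=\{v\mid v\Rightarrow v'\text{ for some }v'\in W_\ell\}.
\]
A clock of $U$ is infinite either throughout an execution of $\sigma$ or nowhere in
it. Hence $W_\ell$ is the set of valuations in $W_0$ from which $\sigma^\ell$ can be
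executed, and $W_0\supseteq W_1\supseteq\cdots$.

\paragraph{Overview of the proof.}
We show that $W_L=W_{L+1}$ for some $L$. An execution of $\sigma$ can then always
be continued from $W_L$ back into $W_L$, and it only remains to find a valuation of
the given zone in $W_L$.

\paragraph{The sequence stabilizes.}
For $P\subseteq X$, let $W_\ell^P$ be the set of valuations in $W_\ell$ whose
infinite clocks are exactly those of $P$. We view it as a subset of
$\mathbb R^{X\setminus P}$.

\begin{lemma}\label{lem:box}
There is a constant $B$ such that, for all $\ell\ge1$ and all $P$ with
$W_\ell^P\neq\emptyset$:
\begin{enumerate}
\item $W_\ell^P$ is defined by finitely many constraints $x-y\lt c$ with
$x,y\in(X\setminus P)\cup\{0\}$ and $c\in\mathbb Z$;
\item $W_\ell^P$ contains a point of $[-B,B]^{X\setminus P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first decide which releases in $\sigma^\ell$ choose $-\infty$. Suppose that a
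release of $x$ is followed, before the next release of $x$, by an atomic guard
$y-x\lt c$ other than the trivial $y-x\le+\infty$. Then it must choose a finite
value. Any other release may as well choose $-\infty$, since this blocks no delay
and can only decrease the left side of a guard $x-y\lt c$. We consider only
executions of this form. For them, $P$ determines which clocks are finite at each
step.

Introduce real variables $\theta_0\le\theta_1\le\cdots$ for the starting time and
the times at which the successive delays end. At time $\theta$, write the value of
a finite clock as $\theta-e$, and call $e$ its \emph{date}. Each $x\notin P$ starts
with a variable $e_x$ as its date, and each finite release introduces a fresh
variable. The date after a reset is the current time, and so is the date of the
clock $0$. Delays do not change the dates of clocks in $X$.

An execution must keep the dates of history clocks at most the current time and
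the dates of future clocks at least the current time, and it must satisfy the
guards. An atomic guard with an infinite clock or constant has a fixed truth value,
which is true because $W_\ell^P\ne\emptyset$. Any other atomic guard bounds the
difference of two dates. So the executions are the solutions of a finite system
$\mathcal S$ of difference constraints, with integer constants of absolute value at
most $M$.

A variable is eliminated from such a system by comparing each of its lower bounds
with each of its upper bounds (Fourier--Motzkin elimination). The result is again a
system of integer difference constraints. Eliminating all variables except
$\theta_0$ and the $e_x$, and substituting $v(x)=\theta_0-e_x$, proves item~1.

For item~2, take a solution of $\mathcal S$, and let $T$ be the time of the last
transition of the first copy of $\sigma$. At most $N$ variables are introduced up
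to and including that transition, where $N$ does not depend on $\ell$ or $P$. All
the other variables have value at least $T$. We modify the solution in two steps.

\emph{Initial dates far above $T$.} Suppose that $e_x>T+M+1$. Then $x$ is a finite
future clock, so $x\notin U$. It is therefore released by time $T$, when its value
is neither $0$ nor $-\infty$. By safety, $x\notin X_D$. Hence $\mathcal S$ compares
$e_x$ only with times and dates of history clocks from the first copy of $\sigma$,
all of which are at most $T$. We lower $e_x$ to $T+M+1$, which preserves these
comparisons.

\emph{Long gaps below $T$.} The variables take at most $N$ distinct values in
$(-\infty,T]$, one of them being $T$. If two consecutive values $a<a'$ among these
are more than $M+1$ apart, add $a'-a-(M+1)$ to all variables of value at most $a$.
Each difference of two variables either is unchanged, or keeps its sign and
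remains at least $M+1$ in absolute value. So we still have a solution. Do this for
every such gap.

Now $\theta_0$ and all the $e_x$ lie in $[T-N(M+1),\,T+M+1]$, and item~2 holds with
$B=(N+1)(M+1)$.
\end{proof}

\begin{lemma}\label{lem:stable}
There is an $L$ such that $W_L=W_{L+1}$.
\end{lemma}

\begin{proof}
There are finitely many sets $P$, so it suffices to show that each decreasing
sequence $(W_\ell^P)_{\ell\ge1}$ is eventually constant. We may assume that no term
is empty. For $x,y\in(X\setminus P)\cup\{0\}$, consider the set of constraints
$x-y\lt c$, with $c\in\mathbb Z$, that hold throughout $W_\ell^P$. This set grows
with $\ell$ and is closed under weakening. All its members have $c\ge-2B$, by
Lemma~\ref{lem:box}(2). Once it is non-empty, only finitely many stronger
constraints can be added, so it is eventually constant. By Lemma~\ref{lem:box}(1),
these sets, taken over all pairs $x,y$, determine $W_\ell^P$.
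\end{proof}

We now obtain the liveness theorem. Its statement in~\cite{AGGS24} also assumes
$(q,Z')\preceq(q,Z)$, which we do not need.

\begin{theorem}[Liveness]\label{thm:live}
Let $(q,Z)\xrightarrow{\sigma}(q,Z')$ be a path in the zone graph, with
$(q,Z)\preceq(q,Z')$ for a simulation $\preceq$. Suppose that every future clock
either is released in $\sigma$ or equals $-\infty$ in some valuation of $Z'$. Then
for some $v\in Z$ there is an infinite run from $(q,v)$ along $\sigma^\omega$.
\end{theorem}

\begin{proof}
Zones are closed under pointwise minimum. Indeed, let $u$ and $u'$ satisfy
$x-y\lt c$, let $w=\min(u,u')$, and say $w(y)=u(y)$. Then
$w(x)-w(y)\le u(x)-u(y)\lt c$. The zone $Z'$ is non-empty and contains, for each
$x\in U$, a valuation in which $x=-\infty$. Taking the minimum shows that $Z'$ meets
$W_0$.

Suppose that $Z'$ meets $W_\ell$. Every $v'\in Z'$ has some $v\in Z$ with
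$v\Rightarrow v'$, so $Z$ meets $W_{\ell+1}$. By Definition~\ref{def:sim},
$W_{\ell+1}$ is upward closed for $\preceq$, so $Z'$ meets $W_{\ell+1}$ as well. By
induction, $Z$ meets every $W_\ell$.

Take $L$ as in Lemma~\ref{lem:stable} and $v\in Z\cap W_L$. As $W_L=W_{L+1}$, each
valuation in $W_L$ has a $\Rightarrow$-successor in $W_L$. This gives an infinite
sequence $v\Rightarrow v_1\Rightarrow v_2\Rightarrow\cdots$.
\end{proof}

Theorem~\ref{thm:live} is the statement that justifies the cycle search
of~\cite{AGGS24}. That algorithm, including its separate treatment of Zeno runs,
is unchanged.

\section{Translating MITL to GTA}\label{sec:trans}

A \emph{timed word} is a sequence $w=(a_0,\tau_0)(a_1,\tau_1)\cdots$ of sets of
atomic propositions with non-negative, non-decreasing timestamps. As
in~\cite{AGGS24}, timed words are \emph{non-Zeno}, that is, $\tau_i\to\infty$. The
\emph{delay} from position $i$ to position $j$ is $\tau_j-\tau_i$. MITL formulae
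are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\X_I\varphi\mid
\varphi\U_I\varphi,
\]
where $I$ is $[0,0]$ or an interval with distinct endpoints in
$\mathbb N\cup\{\infty\}$. Each end may be open or closed. The formula
$\X_I\varphi$ holds at $i$ if $\varphi$ holds at $i+1$ and
$\tau_{i+1}-\tau_i\in I$. The formula $\varphi\U_I\psi$ holds at $i$ if there is a
$j\ge i$ such that $\tau_j-\tau_i\in I$, $\psi$ holds at $j$, and $\varphi$ holds at
$i,\dots,j-1$. We write $\F_I\psi$ for $\mathit{true}\U_I\psi$, and omit $I$ when it
is $[0,\infty)$. The function $\sem\varphi$ replaces each letter of a timed word by
the truth value of $\varphi$ at that position.

We write $\delta<I$ if $\delta$ is smaller than every element of $I$, and
$\delta>I$ if it is larger than every element. For a bounded interval $I$ with
endpoints $b<c$, put
\[
d=c-b,\qquad k=\lceil c/d\rceil=1+\lceil b/d\rceil .
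\]

\subsection{Generalized timed transducers}

A \emph{generalized timed transducer} (GTT) $\mathcal T$ is a GTA with an output
letter on each transition. The relation $\sem{\mathcal T}$ pairs each timed word
with the outputs of the accepting runs on it, keeping the timestamps. The
transducer is \emph{functional} if this relation is a partial function. We say that
$\mathcal T$ \emph{computes} $\varphi$ if $\sem{\mathcal T}=\sem\varphi$. Thus every
timed word must have an accepting run, and every accepting run must output the
truth values of $\varphi$. Such a transducer is functional.

Call a GTT \emph{plain} if all its states are accepting, all its clocks are future
clocks, and its atomic guards only compare single clocks with constants. A plain
GTT is safe, since $X_D$ and $X_H$ are empty.

\subsection{The compositional approach}

Consider a list of plain transducers with disjoint sets of clocks. Let each of them
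read Boolean combinations of the atomic propositions and of the outputs of earlier
transducers in the list. Their \emph{cascade} has tuples of states as its states.
Its transitions are the tuples of transitions whose letters agree in this way, with
the programs executed one after another. Its output is a chosen Boolean combination
of the propositions and outputs. The cascade is plain, and its runs are exactly the
tuples of runs whose letters agree. So, by induction along the list, if each
transducer computes a formula of its inputs, then the cascade computes the formula
obtained by substitution.

Four building blocks will suffice. Put
\[
\beta=p\wedge\X(p\U q).
\]

\begin{proposition}\label{prop:blocks}
The following formulae are computed by plain transducers of the sizes shown.
\begin{center}
\begin{tabular}{llcc}
 & formula & states & clocks\\ \hline
(a) & $\X_I p$ & $2$ & $1$\\
(b) & $\beta$ & $2$ & $1$\\
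(c) & $\F_I q$, with $I$ bounded and $0\in I$ & $1$ & $1$\\
(d) & $\F_I q$, with $I$ bounded and $0\notin I$ & $2$ & $2k$
\end{tabular}
\end{center}
Only (d) uses renamings, and they can be removed by using $4k$ states instead.
\end{proposition}

We prove this in Section~\ref{sec:blocks}. The next lemma reduces Until to these
blocks.

\begin{lemma}\label{lem:split}
Let $J=\{\delta\ge0\mid\delta<I\}$. Put $\psi=q\vee\beta$ if $0\in I$, and
$\psi=\neg\F_J\neg\beta$ otherwise. Then $p\U_I q$ is equivalent to $\psi$ if $I$ is
unbounded, and to $\psi\wedge\F_I q$ if $I$ is bounded.
\end{lemma}

\begin{proof}
Fix a position $i$. Call $j\ge i$ a \emph{witness} if $q$ holds at $j$ and $p$ holds
at $i,\dots,j-1$. We claim that $\psi$ holds at $i$ iff some witness has its delay
from $i$ outside $J$. If $0\in I$, then $J$ is empty and the claim is the law
$p\U q\equiv q\vee\beta$. Otherwise $J$ is a bounded interval containing $0$, so
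there is a last position $h\ge i$ with $\tau_h-\tau_i\in J$. Then $\psi$ says that
$\beta$ holds at $i,\dots,h$. Equivalently, $p$ holds at $i,\dots,h$ and $p\U q$
holds at $h+1$. This says that there is a witness after $h$, proving the claim.

The claim settles the unbounded case, and shows that $p\U_I q$ implies
$\psi\wedge\F_I q$. Conversely, assume $\psi\wedge\F_I q$, and take a witness $j$
whose delay is outside $J$. If this delay is in $I$, we are done. Otherwise it is
$>I$, so the position provided by $\F_I q$ comes before $j$ and is itself a witness.
\end{proof}

\begin{theorem}[Translation]\label{thm:trans}
For every MITL formula $\varphi$, one can construct a safe functional GTT
$\mathcal T_\varphi$ with $\sem{\mathcal T_\varphi}=\sem\varphi$. It is a cascade of
one transducer per temporal operator, of the following sizes.
\begin{itemize}
\item For $\X_I$: $2$ states and $1$ clock.
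\item For $\U_I$ with $0\in I$ or $I$ unbounded: $2$ states and at most $2$ clocks.
\item For any other $\U_I$: $4$ states, or $8k$ states without renamings, and
$2k+2$ clocks.
\end{itemize}
\end{theorem}

\begin{proof}
Use block (a) for $\X_I$. For $\U_I$, apply Lemma~\ref{lem:split}: use (b) for
$\beta$, then (c) for $\F_J\neg\beta$ if $0\notin I$, and then (c) or (d) for
$\F_I q$ if $I$ is bounded. In a cascade, numbers of states multiply and numbers of
clocks add, which gives the stated sizes. Finally, take the cascade of these
transducers over the temporal subformulae of $\varphi$, innermost first.
\end{proof}

\begin{corollary}
For every MITL formula $\varphi$, one can construct a safe GTA accepting exactly
the timed words that satisfy $\varphi$ at position $0$.
\end{corollary}

\begin{proof}
Start $\mathcal T_\varphi$ in fresh copies of its initial states, and give these
copies only the outgoing transitions with output $1$. Then erase the outputs.
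\end{proof}

\subsection{Translation of Next and Until operators}\label{sec:blocks}

All four blocks use their clocks in the same way. For a future clock $z$, write
$|z|$ for $-z\in[0,\infty]$. A \emph{queue of length $m$} consists of future clocks
$z_1,\dots,z_m$, with arbitrary initial values, that are changed only by the program
\[
\pop\;=\;(z_1=0);\ [z_1];\ \mathsf{shift}.
\]
The renaming $\mathsf{shift}$ moves the value of $z_{r+1}$ to $z_r$ for $r<m$, and
the newly released value of $z_1$ to $z_m$. For $m=1$ it is omitted, and we write
$z$ for $z_1$.

\begin{lemma}\label{lem:queue}
Let $S$ be a set of positions of a timed word. Exactly one choice of initial and
released values allows $\pop$ to be executed at precisely the positions in $S$. With
this choice, just after position $i$, the value $|z_r|$ is the delay from $i$ to the
$r$-th element of $S$ after $i$, or $\infty$ if there is no such element.
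\end{lemma}

\begin{proof}
The stated values, with the corresponding initial ones, pass every test and allow
every delay. Conversely, the value held in $z_r$ at any moment is tested against $0$
at the $r$-th subsequent $\pop$, and is not released before that. This determines
the value if that $\pop$ occurs. If it does not occur, the value must remain
non-positive while time diverges, so it is $-\infty$.
\end{proof}

Below, the tests that determine outputs and target states come after the $\pop$, if
there is one. A \emph{$q$-position} is a position where $q$ holds.

\paragraph{Next operator (block (a)).}
The states are $0$ and $1$, both initial. State $u$ reads only the letter $p=u$ and
moves to either state $u'$, so $u'$ is the value of $p$ at the next position. Pop a
queue of length $1$ at every position, and output $1$ iff $u'=1$ and $|z|\in I$.
This computes $\X_I p$ by Lemma~\ref{lem:queue}.

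\paragraph{Untimed Until (block (b)).}
The states are $0$ and $1$, both initial. On the letter $(p,q)$, the transducer may
move from $u$ to $u'$ if $u=q\vee(p\wedge u')$. It pops a queue of length $1$ at the
$q$-positions, checks $|z|<\infty$ whenever $u'=1$, and outputs $p\wedge u'$.

Let $u_i$ be the state before position $i$. Taking $u_i$ to be the truth value of
$p\U q$ at $i$ gives a run, and this run outputs $\beta$. It is the only run. Indeed,
if $p\U q$ holds at $i$, then backward induction from a witness gives $u_i=1$.
Conversely, suppose that $u_i=1$ and that $q$ fails at $i$. Then $u_{i+1}=1$, so the
check on $z$ guarantees a first $q$-position $j>i$. Forward induction shows that $p$
holds at $i,\dots,j-1$. Hence $p\U q$ holds at $i$.

\paragraph{Bounded intervals containing zero (block (c)).}
Use one state and pop a queue of length $1$ at the $q$-positions. Output $1$ iff $q$
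holds or $|z|\in I$. This is correct because only the first $q$-position from the
current one matters for such an interval.

\paragraph{Bounded intervals not containing zero (block (d)).}
Call $\delta\in[0,\infty]$ \emph{short} if $\delta<d$, or if $\delta=d$ and $c\in I$.
Call it \emph{long} otherwise. Since $b+d=c\le kd$, we have two facts.
\begin{itemize}
\item[(F1)] If $\alpha<I$ is real and $\delta$ is short, then $\alpha+\delta$ is not
$>I$.
\item[(F2)] A sum of $k$ long delays is $>I$.
\end{itemize}

\begin{definition}[Sample]
A \emph{sample} of a timed word is a finite or infinite set
$S=\{s_1<s_2<\cdots\}$ of $q$-positions such that:
\begin{itemize}
\item[(S1)] every $q$-position outside $S$ lies between some $s_n$ and $s_{n+1}$ for
which $\tau_{s_{n+1}}-\tau_{s_n}$ is short;
\item[(S2)] $\tau_{s_{n+2k}}-\tau_{s_n}>I$ whenever $s_{n+2k}$ exists.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sample}
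Every timed word has a sample. For any sample $S$, the formula $\F_I q$ holds at $i$
iff one of the first $2k$ elements of $S$ after $i$ has its delay from $i$ in $I$.
\end{lemma}

\begin{proof}
Choose the sample greedily. Let $s_1$ be the first $q$-position, if any. If some
$q$-position after $s_n$ is at a short delay from $s_n$, let $s_{n+1}$ be the last
such position; it exists by non-Zenoness. Otherwise let $s_{n+1}$ be the next
$q$-position, and stop if there is none. Then (S1) holds. No $q$-position after
$s_{n+1}$ is at a short delay from $s_n$, so $\tau_{s_{n+2}}-\tau_{s_n}$ is long.
Hence (F2) gives (S2).

Now let $S$ be any sample. The ``if'' direction is immediate. For the other, let $j$
be a $q$-position with $\tau_j-\tau_i\in I$. If $j\notin S$, take $s_n<j<s_{n+1}$ as
in (S1). Either $\tau_{s_n}-\tau_i\in I$, or $\tau_{s_n}-\tau_i<I$. In the second
case $\tau_{s_{n+1}}-\tau_i$ is not $>I$ by (F1), and it is at least
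$\tau_j-\tau_i$, so it lies in $I$. Thus some $s\in S$ has $\tau_s-\tau_i\in I$, and
$s>i$ because $0\notin I$. If $s$ were not among the first $2k$ elements after $i$,
we would have $s=s_{m+2k}$ with $s_m>i$. Then (S2) would give
$\tau_s-\tau_i\ge\tau_s-\tau_{s_m}>I$, a contradiction.
\end{proof}

The transducer guesses a sample and keeps it in a queue of length $2k$. Its states
are $\mathsf{closed}$, which is initial, and $\mathsf{open}$. It has three rules.
\begin{center}
\begin{tabular}{lllll}
rule & letter & source & program & target\\ \hline
idle & $\neg q$ & either & none & unchanged\\
skip & $q$ & $\mathsf{open}$ & none & $\mathsf{open}$\\
take & $q$ & either & $\pop;\ |z_{2k}|>I$ &
  $\mathsf{open}$ if $|z_1|$ is short, else $\mathsf{closed}$
\end{tabular}
\end{center}
In each case it outputs $1$ iff $|z_r|\in I$ for some $r$.

Let $S=\{s_1<s_2<\cdots\}$ be any set of $q$-positions, and try to apply the rule
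``take'' exactly there. Lemma~\ref{lem:queue} determines the clock values. The guard
$|z_{2k}|>I$ at $s_n$ is then condition (S2) for $n$. The state is $\mathsf{closed}$
before $s_1$. The state entered at $s_n$ is kept until the next ``take'', and it is
$\mathsf{open}$ iff $s_{n+1}$ exists and is at a short delay from $s_n$. So ``skip''
is available at all the other $q$-positions iff (S1) holds. The runs therefore
correspond exactly to the samples. By Lemmas~\ref{lem:queue} and~\ref{lem:sample}, a
run exists and every run outputs the truth values of $\F_I q$.

The output test can be written with conjunctive guards. Since
$|z_1|\le\cdots\le|z_{2k}|$, it suffices to locate the first $r$, if any, for which
$|z_r|$ is not $<I$, and to test whether $|z_r|\in I$ or $|z_r|>I$. This gives
$4k+1$ mutually exclusive guards, and so $O(k)$ transitions. To remove the renaming,
store the number of shifts modulo $2k$ in the state. This completes the proof of
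Proposition~\ref{prop:blocks}.\qed

\begin{remark}[Unique runs]
Theorem~\ref{thm:trans} asks for a unique output. Two more clocks in block (d) also
make the run unique. Add a history clock $h$, initially $+\infty$, and a queue $y$ of
length $1$ popped at every $q$-position. At the end of ``take'', check that $h-y$ is
long and then reset $h$. At $s_{n+1}$, this check says that no later $q$-position is
at a short delay from $s_n$. Together with (S1), it forces the greedy sample. The new
guard involves only one future clock, so the transducer remains safe. Blocks
(a)--(c) already have unique runs.
\end{remark}

\paragraph{Complexity and comparison with the original construction.}
For $p\U_I q$ with $0<b<c<\infty$, the sizes compare as follows. Neither construction
needs history clocks.
\begin{center}
\begin{tabular}{lccc}
 & states & states without renamings & clocks\\ \hline
Akshay et al.~\cite{AGGS24} & at most $6k$ & $O(k^2)$ & $2k+2$\\
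Theorem~\ref{thm:trans} & $4$ & $8k$ & $2k+2$
\end{tabular}
\end{center}
In particular, the exponential saving in states over \textsc{MightyL}~\cite{MightyL}
that was obtained in~\cite{AGGS24} is retained.

\section{Conclusion}

Both main theorems of~\cite{AGGS24} have short direct proofs. The translation
follows from sampling the witnesses and predicting the sample with a queue. The
liveness theorem follows from the stabilization of a decreasing sequence of sets,
and safety is used once, to bound the initial values of future clocks. We have not
implemented the new translation. Whether its smaller control structure also leads
to smaller zone graphs remains to be tested.

\end{document}
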